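# Meromorphic and Classical Solutions of the Mixed Painlevé P$_{\mathrm{III-V}}$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed Painlevé P$_{III-V}$ model deforms the fifth Painlevé equation by two terms, proportional to $\epsilon_0z^{-J}$ and $\epsilon_1z^{J}$. Alves, Aratyn, Gomes and Zimerman found rational solutions by computer algebra, assuming that the momentum is a Laurent polynomial, and asked whether this assumption can be removed.

We remove it and solve a wider problem. For every complex $J\neq0$, with one or both deformation parameters non-zero, a solution is meromorphic in $\log z$ if and only if it is classical in the sense of Umemura. These solutions are exactly the Riccati solutions and, up to symmetry, ten explicit elementary families. Two of the families are new and consist of non-rational algebraic functions. We also give a finite necessary and sufficient criterion for the Riccati family to contain a rational solution.

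## 1 Introduction

The Painlevé equations define new transcendental functions, but for special parameters they also have solutions expressible through older ones. For P$_V$ these exceptions are known. Kitaev, Law and McLeod [1] determined the rational solutions, and Watanabe [2] studied the classical ones within the theory of Nishioka and Umemura [3, 4].

Aratyn, Gomes, Ruy and Zimerman [5] obtained a hybrid of P$_{III}$ and P$_V$ by Dirac reduction of the self-similar 4-boson hierarchy. Its Hamiltonian form is

$$
\begin{aligned}
zq_z&=q(q-r_1)(2p+r_0z)-(\alpha_1+\alpha_3)q+\alpha_1r_1+\epsilon_0r_0z^{-J},\\
zp_z&=p(p+r_0z)(r_1-2q)+(\alpha_1+\alpha_3)p-\alpha_2r_0z-\epsilon_1r_1z^{1+J},
\end{aligned}\tag{1}
$$

where $\alpha_0+\alpha_1+\alpha_2+\alpha_3=1$. The parameter $C$ of [5, 6] is given by $J=-(1+2C)$. We allow all parameters to be complex and assume throughout that

$$
r_0r_1J\ne0,\qquad(\epsilon_0,\epsilon_1)\ne(0,0).\tag{2}
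$$

The excluded values give P$_V$, P$_{III}$ or solvable equations of Ince's list [7].

The closest earlier work is that of Alves, Aratyn, Gomes and Zimerman [6]. They solved the Riccati reduction of (1) for $J=0,\pm1$. They also found rational solutions under the hypothesis that $p$ is a Laurent polynomial, taken to be linear in $z$ when $\epsilon_0\epsilon_1\neq0$. Whether other rational solutions exist was left open. To our knowledge, no completeness theorem has appeared since.

Here we find all solutions that are meromorphic on the Riemann surface of $\log z$, with no hypothesis on their growth or on their branching at $0$ and $\infty$. We then show that they are exactly the classical solutions. In particular, the Laurent hypothesis of [6] holds for every rational solution.

Several of the tools are borrowed. Using a violated resonance condition to restrict meromorphic solutions is an established method; see Halburd and Wang [8]. The reduction of irreducibility to invariant curves comes from [3, 4]. Movable singularities were used to study such curves, for the Painlevé equations themselves, in [9]. Our growth estimate uses the weighted maximum familiar from Zalcman's lemma [10].

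Section 2 puts the model in a symmetric form and states the classification. Section 3 analyses poles and applies the result to classical solutions. Section 4 treats the Riccati family. Section 5 determines the remaining meromorphic solutions, and Section 6 discusses consequences. Three identities are verified in Appendix A.

## 2 Review of the P$_{\mathrm{III-V}}$ system and statement of the classification

Put

$$
t=\tfrac12r_0r_1z=e^s,\qquad q=\tfrac12r_1(1+u),\qquad p=\tfrac12r_0z(w-1),\qquad m=-J.
$$

A prime denotes $d/ds=t\,d/dt$, and $t^k$ means $e^{ks}$. System (1) becomes

$$
u'=t(u^2-1)w-\sigma u+A,\qquad A=A_0+at^m,\tag{3}
$$

$$
w'=-t(w^2-1)u-\rho w+B,\qquad B=B_0+bt^{-m}.\tag{4}
$$

Here

$$
\sigma=\alpha_1+\alpha_3,\quad \rho=\alpha_0+\alpha_2=1-\sigma,\quad A_0=\alpha_1-\alpha_3,\quad B_0=\alpha_0-\alpha_2,
$$

and the constants $a,b$ are defined by $at^m=2\epsilon_0r_0z^m/r_1$ and $bt^{-m}=-2\epsilon_1r_1z^{-m}/r_0$.

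We use the cyclic automorphism of [5, 6] in the form

$$
\pi:(u,w;\sigma,\rho;A,B)\mapsto(w,-u;\rho,\sigma;B,-A).
$$

It sends $(m,a,b)$ to $(-m,b,-a)$, and its square reverses the signs of $u,w,A,B$. By (2) we may therefore **assume that $a\neq0$**.

If $w\equiv\pm1$, then (4) gives $B=\pm\rho$. Thus $b=0$, and either $w=1$, $\alpha_2=0$ or $w=-1$, $\alpha_0=0$. Equation (3) is then a Riccati equation, and we call these the *Riccati solutions*. For every other solution,

$$
u=\frac{B-\rho w-w'}{t(w^2-1)}.\tag{5}
$$

Given (5), equation (3) is equivalent to

$$
(w^2-1)(w''-B')-ww'^2+(B-\rho w)(Bw-\rho)=(w^2-1)^2G,\qquad G=t^2w-tA,\tag{6}
$$

as shown in Appendix A. The third term on the left can be written as

$$
(B-\rho w)(Bw-\rho)=\beta_2^2(w+1)^2-\beta_0^2(w-1)^2,\tag{7}
$$

where $\beta_2=\alpha_2-\tfrac b2t^{-m}$ and $\beta_0=\alpha_0+\tfrac b2t^{-m}$.

We call a solution *meromorphic* if $u$ and $w$ extend to meromorphic functions of $s\in\mathbb C$. We call it *classical* if $u,w\in K_n$ for some tower

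$$
K_0=\mathbb C(t,t^m)\subset K_1\subset\dots\subset K_n
$$

of differential fields of meromorphic germs. Each step must be finitely generated, and either of transcendence degree at most one or strongly normal in the sense of Kolchin [11]. This includes Umemura's classical functions [4], which are built from algebraic operations, linear differential equations and abelian functions. It also allows arbitrary first-order algebraic differential equations.

**Theorem 1.** *Let $am\neq0$. For a solution of (3), (4) the following are equivalent.*

1. *It is meromorphic.*
2. *It is classical.*
3. *It is a Riccati solution, or its image under a power of $\pi$ appears in Table 1 or Table 2.*

**Table 1.** The case $b=0$. The function $u$ is given by (5).

| No. | $m$ | $w$ | Conditions |
|---|---|---|---|
| 1 | $m\ne1$ | $at^{m-1}$ | $A_0=0,\ \ 4\alpha_0^2=4\alpha_2^2=(m-1)^2$ |
| 2 | $1$ | $a$ | $A_0=0,\ \ a\neq\pm1,\ \ \alpha_2^2(a+1)^2=\alpha_0^2(a-1)^2$ |
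| 3 | $1$ | $a+A_0/t$ | $A_0\ne0,\ \ 4\alpha_2^2=(1-a)^2,\ \ 4\alpha_0^2=(1+a)^2$ |
| 4 | $2$ | $at+A_0/t$ | $A_0\ne0,\ \ 4\alpha_0^2=4\alpha_2^2=1-4aA_0$ |
| 5 | $-1$ | $0$ | $A_0=0,\ \ a=\alpha_0^2-\alpha_2^2$ |
| 6 | $1$ | $1+A_0/t$ | $A_0\ne0,\ \ \alpha_0^2=1,\ \ \alpha_2^2=(1-a)A_0^2$ |
| 7 | $1$ | $1+ct^{-2/3}$ | $A_0=0,\ \ a=1,\ \ \alpha_0^2=\frac49,\ \ c^3=\alpha_2^2\neq0$ |

**Table 2.** The case $ab\neq0$. Here $\kappa$ and $c$ are constants.

| No. | $m$ | $u$ | $w$ | Conditions |
|---|---|---|---|---|
| 8 | $1$ | $0$ | $a+A_0/t$ | $B_0=\rho a,\ \ b=-\sigma A_0$ |
| 9 | $1$ | $\kappa$ | $1+c/t$ | $a=1-\kappa^2,\ \ A_0=\sigma\kappa+ac,\ \ B_0=\rho+2c\kappa,\ \ b=c(c\kappa-\sigma)$ |
| 10 | $\frac12$ | $0$ | $at^{-1/2}+A_0/t$ | $B_0=\sigma A_0=0,\ \ b=(\frac12-\sigma)a$ |

Up to $\pi$, solutions of the forms 1–6, 8 and 9 were found in [6]. Families 7 and 10 do not appear there. The main content of the theorem is that nothing else occurs.

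## 3 Poles, invariant curves and classical solutions

In this section we show that $w$ cannot have a pole, and deduce that classical solutions are meromorphic.

### 3.1 The local obstruction

We use a formal setting that covers ordinary poles, algebraic branch points and points at infinity of invariant curves.

Let $K\supset\mathbb C$ be a field with a derivation $\partial$ that vanishes on $\mathbb C$. Give $K((\xi))$ the derivation

$$
f'=\partial f+\xi'\,\frac{df}{d\xi},
$$

where $\partial$ acts on coefficients and $\xi'\in K((\xi))$ is arbitrary. Write $\operatorname{ord}$ for the order in $\xi$. Define

$$
Y=t(u-1)w+A-\sigma,\qquad Z=wY.
$$

For constant $A$ and $B$, the pair $(1/w,Z)$ is, up to scaling, a chart of Okamoto's space of initial conditions [12]. In general, Appendix A gives

$$
Y'=twY+A'+t(u-1)(tu+B),\tag{8}
$$

$$
Z'=wA'-(Y-A+1)Z+(2Y-A+\sigma)(tu+B).\tag{9}
$$

**Lemma 2.** *Let $t,t^{-1},A,A',B\in K[[\xi]]$ with $t'=t$. Suppose that $u,w\in K((\xi))$ satisfy the differential equations in (3), (4), and that $\operatorname{ord}w<0$. Then $\operatorname{ord}A'>0$. After applying $\pi^2$ if necessary, also $\operatorname{ord}Z\geq0$.*

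*Proof.* Put $N=\max(0,-\operatorname{ord}(\xi'/\xi))$. If $N=0$, differentiation does not lower orders. If $N>0$, every $f\ne0$ satisfies

$$
\frac{f'}f=(\operatorname{ord}f)\frac{\xi'}\xi+\text{terms of order}>-N.\tag{10}
$$

In that case $\operatorname{ord}f\ge0$ implies $\operatorname{ord}f'>-N$.

Suppose that $\operatorname{ord}u<0$. Then $u'/u=tuw(1+O(\xi))$ and $w'/w=-tuw(1+O(\xi))$. Hence $N>0$, and (10) gives $\operatorname{ord}u=-\operatorname{ord}w>0$, a contradiction. Therefore

$$
\operatorname{ord}u\ge0,\qquad w'/w=-tuw+O(1).
$$

If $u^2-1$ were a unit, (3) would give $\operatorname{ord}u'=\operatorname{ord}w<0$. Then $N>0$ and $\operatorname{ord}w>-N$. It would follow that $\operatorname{ord}(w'/w)>-N$, contrary to (10).

Thus $u=\pm1+O(\xi)$, and by $\pi^2$ we may take the upper sign. Now $w'/w=-tw(1+O(\xi))$, so $N=-\operatorname{ord}w>0$.

If $\operatorname{ord}Y<0$, then (8) gives $Y'/Y=tw+O(1)$. By (10), $\operatorname{ord}Y=-\operatorname{ord}w>0$, again a contradiction. So $\operatorname{ord}Y\ge0$.

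If $\operatorname{ord}Z<0$, the left side of (9) has order $\operatorname{ord}Z-N$, which is lower than the order of every term on the right. So $\operatorname{ord}Z\ge0$. Finally, (9) gives $\operatorname{ord}(wA')>-N$, that is, $\operatorname{ord}A'>0$. ∎

In our model $A'=mat^m$ never vanishes. Taking $K=\mathbb C$ and $\xi=s-s_0$, and using $\pi$ for the second assertion, we obtain the following.

**Corollary 3.** *In a meromorphic solution, $w$ is an entire function of $s$. If $b\ne0$, then $u$ is entire as well.*

### 3.2 Classical solutions

Work in a universal differential field containing a given solution. For a differential subfield $K\supset K_0$, let $d(K)$ be the transcendence degree of $K(u,w)$ over $K$.

**Proposition 4.**

(a) *If $d(K)=1$ for some $K$, the solution is a Riccati solution.*

(b) *A classical solution that is not a Riccati solution is algebraic over $K_0$.*

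(c) *A solution algebraic over $K_0$ is meromorphic.*

*Proof.* (a) We may take $K$ algebraically closed. Then $F=K(u,w)$ is the function field of a curve over $K$.

If $w\notin K$, it has a pole at some place of $F$. A uniformizer $\xi\in F$ at that place embeds $F$ in $K((\xi))$. The derivation of $F$ agrees with $\partial+\xi'd/d\xi$ on $K(\xi)$, and hence on its algebraic extension $F$. Since $A'$ is a non-zero element of $K$, this contradicts Lemma 2.

So $w\in K$ and $u\notin K$. By (4), $t(w^2-1)u\in K$, which forces $w=\pm1$.

(b) This is the standard argument of [3, 4]. By (a), $d$ never takes the value $1$. Suppose that $d(K_0)=2$. At some step $K\subset L$ of the tower, $d$ then drops from $2$ to $0$, so this step is strongly normal.

Choose a differential $K$-isomorphic copy $L^*$ of $L$ that is algebraically disjoint from $L$ over $K$. Since $u$ and $w$ are algebraic over $L$, we have $d(L^*)=2$. By the definition of strong normality [11, Ch. VI], $L\subset L^*(c_1,\dots,c_r)$ for some constants $c_i$. Adjoining these one at a time lowers $d$ from $2$ to $0$ in steps of at most one. So $d=1$ at some stage, a contradiction.

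(c) The pair $(u,w)$ is meromorphic on a finite branched covering of the $s$-plane. We show that every local branch is single-valued. Over a point $s_0$, choose a local parameter with $\xi^n=s-s_0$. Lemma 2 gives $\operatorname{ord}w\ge0$.

If also $\operatorname{ord}u\geq0$, the solution has a finite limit at $s_0$. It is then holomorphic in $s$, by Cauchy's existence and uniqueness theorem.

If $\operatorname{ord}u<0$, apply $\pi$, so that the pole is in the second component, and use the same letters for the transformed system. By Lemma 2, $X=1/w$ and $Z$ have finite limits, possibly after $\pi^2$. We have

$$
Y=XZ,\qquad u=1+\frac{X(XZ-A+\sigma)}t,\qquad X'=t(1-X^2)u+\rho X-BX^2.
$$

Lemma 2 also forces the transformed $A'$ to vanish at $s_0$, hence identically. Together with (9), this gives a polynomial system for $(X,Z)$ with coefficients entire in $s$. So $X$ and $Z$ are holomorphic in $s$, and $u,w$ are meromorphic at $s_0$.

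The monodromy theorem completes the proof. ∎

## 4 The Riccati family and its rational members

By $\pi^2$ it suffices to take $w=1$ and $b=\alpha_2=0$. With $\psi=-tu-\alpha_0/2$, equation (3) becomes

$$
\psi'+\psi^2=Q,\qquad Q=t^2-A_0t+\tfrac14\alpha_0^2-at^{m+1}.\tag{11}
$$

Hence $\psi=\varphi'/\varphi$, where $\varphi''=Q\varphi$. Since $Q$ is entire in $s$, so is $\varphi$. Every Riccati solution is therefore meromorphic and classical.

The entries of the tables are meromorphic and algebraic over $K_0$. Together with Proposition 4, this proves the implications $3\Rightarrow2\Rightarrow1$ of Theorem 1.

The rational solutions of (11) follow from the first case of Kovacic's algorithm [13]. General Laurent polynomial potentials are treated in [14]. For (11) the result is as follows.

**Proposition 5.** *Equation (11) has no rational solution unless $m$ is an odd integer. For odd $m$, its rational solutions are exactly the functions $\psi=S+\lambda+P'/P$, where $P(t)$ is a polynomial of degree $n$ with $P(0)\ne0$ satisfying*

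$$
P''+2(S+\lambda)P'+\big((S+\lambda)^2+S'-Q\big)P=0.\tag{12}
$$

*The data $S,\lambda,n$ are given below, with $\delta=\pm1$.*

| $m$ | $S$ | $\lambda$ | Condition on $n$ |
|---|---|---|---|
| $1$ | $ct,\ c^2=1-a$ | $\lambda^2=\alpha_0^2/4$ | $c(2n+2\lambda+1)=-A_0$, and $n(n+2\lambda)=0$ if $c=0$ |
| $-1$ | $\delta t$ | $\lambda^2=\alpha_0^2/4-a$ | $\delta(2n+2\lambda+1)=-A_0$ |
| $3$ | $ct^2,\ c^2=-a$ | $\lambda^2=\alpha_0^2/4$ | $2c(n+\lambda+1)=1$ |
| $2j-1\ge5$ | $ct^j,\ c^2=-a$ | $\lambda^2=\alpha_0^2/4$ | $2n+2\lambda+j=0$ |
| $-2j-1\le-3$ | $\delta t+ct^{-j},\ c^2=-a$ | $\lambda=j/2$ | $\delta(2n+j+1)=-A_0$ |

*Proof.* If $\psi$ is rational, so is $Q$, and thus $m\in\mathbb Z$. A pole of $\psi$ at $t_0\ne0,\infty$ is simple, with residue $1$ in the variable $s$. Let $P$ be the product of the corresponding factors $t-t_0$. Then $\psi-P'/P$ is a Laurent polynomial $S+\lambda$, where $\lambda$ is its constant term. The function $P'/P$ equals $0$ at $t=0$ and $n$ at $t=\infty$.

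At each of these two points, either $\psi$ and $Q$ are both finite, or they have poles of orders $j$ and $2j$. For even $m\neq0$, $Q$ has a pole of odd order $|m+1|$, which is impossible.

Let $m$ be odd. At a pole of $Q$ of order $2j$, comparison of the terms of orders $2j,\dots,j+1$ in (11) gives $S$. The term of order $j$ gives $\lambda$ at $t=0$, or $\lambda+n$ at $t=\infty$. Where $Q$ is finite, its value equals that of $\psi^2$. These are the entries of the table. Finally, (11) is equivalent to (12) by substitution. ∎

For given parameters there are at most four choices of $(S,\lambda)$, and each bounds the degree $n$. Existence of a rational solution is thus a finite linear problem.

The rows $m=\pm1$ contain the Laguerre solutions of [6]. For $m=3$ and $m=-3$, equation (12) is the polynomial eigenvalue problem of the biconfluent and doubly confluent Heun equation, respectively [14, 15]. Further examples, which can be checked by substitution in (11), are:

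| $m$ | $(\alpha_0^2,A_0,a)$ | $\psi$ |
|---|---|---|
| $5$ | $(25,\ 2,\ -1/16)$ | $-\dfrac{t^3}{4}-\dfrac52+\dfrac{t}{t+2}$ |
| $7$ | $(64,\ 0,\ -1/2304)$ | $\dfrac{t^4}{48}-4+\dfrac{2t^2}{t^2-12}$ |
| $-5$ | $(24,\ -5,\ -25/4)$ | $t+1-\dfrac{5}{2t^2}+\dfrac{t}{t-1}$ |

Closed-form Riccati solutions are therefore not confined to $J=0,\pm1$, contrary to a suggestion in [6].

## 5 Classification of meromorphic solutions

It remains to prove $1\Rightarrow3$ and to verify the tables. Let $(u,w)$ be a meromorphic solution with $w\not\equiv\pm1$. By Corollary 3, $w$ is entire. We first bound its growth, then reduce it to four explicit forms, and finally determine the parameters.

### 5.1 An a priori bound

The symbol $\lesssim$ denotes inequality up to a constant independent of $s$.

**Lemma 6.** *Every entire solution of (6) satisfies, on the whole $s$-plane,*

$$
|w|+|w'|+|w''|\lesssim W,\qquad W=1+|t|^{-1}+|t^{m-1}|+|bt^{-m-1}|^{1/2}.\tag{13}
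$$

*Proof.* The function $W$ varies by a bounded factor on unit discs. By Cauchy's estimates it suffices to bound $w$.

Fix $s_0$ with $w(s_0)\neq0$. Let $s_1$ maximize $(1-|s-s_0|)|w(s)|$ on the disc $|s-s_0|\le1$. Put $r=1-|s_1-s_0|$ and $M=|w(s_1)|$. Then $|w(s_0)|\le rM$, and $|w|\le2M$ on $|s-s_1|\le r/2$. Hence

$$
|w'(s_1)|\le4M/r,\qquad|w''(s_1)|\le16M/r^2.
$$

If $M\le2$ we are done. Otherwise evaluate (6) at $s_1$, divide by $(w^2-1)^2$, and write $\mu=1+|bt^{-m}|$. Using $2\mu M^2\le M^3+\mu^2M$, we get

$$
|t|^2M\le|tA|+|G|\lesssim|tA|+\frac1{r^2M}+\frac{\mu^2}{M^3}.
$$

So at least one of

$$
M\lesssim|A/t|,\qquad rM\lesssim|t|^{-1},\qquad M\lesssim(\mu/|t|)^{1/2}
$$

holds. Each implies $|w(s_0)|\le rM\lesssim W(s_1)\lesssim W(s_0)$. ∎

If $b\ne0$, applying the lemma to the image under $\pi$ gives

$$
|u|+|u'|\lesssim1+|t|^{-1}+|t^{-m-1}|+|t^{m-1}|^{1/2}.\tag{14}
$$

Thus $w$ and $G$ are of exponential type in $s$, and so is $u$ when $b\ne0$.

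### 5.2 The case $m\notin[-1,1]$

For an entire function $f$ of exponential type, let

$$
h_f(\zeta)=\limsup_{R\to+\infty}R^{-1}\log|f(R\zeta)|.
$$

We use two standard properties of this indicator [16, Ch. 5]. The first is $h_{f'}\le h_f$. The second is

$$
h_f(\zeta)+h_f(-\zeta)\ge0\quad\text{unless }f\equiv0.\tag{15}
$$

Choose $\zeta$ so that $x=\operatorname{Re}\zeta$ and $y=\operatorname{Re}(m\zeta)$ satisfy $y>|x|$. For real $m>1$ take $\zeta=1$, and for real $m<-1$ take $\zeta=-1$. For non-real $m$ the pair $(x,y)$ can be prescribed freely, and we take $x>0$.

**Lemma 7.** *If $y>|x|$, one of the following holds along the ray $s=R\zeta$, $R\to+\infty$.*

(I) *$w\sim at^{m-1}$, $\ h_G(\zeta)\le x-y$, and $u=O(t^{-m})$.*

(II) *$w\to\delta=\pm1$, and $h_{w-\delta}(\zeta)\le-(x+y)/2$.*

*Proof.* On the ray, $B$ and $B'$ are bounded, $t^m$ and $t^{m-1}$ tend to infinity, and $W=O(|t^{m-1}|)$. So $\omega=w/t^{m-1}$ is bounded.

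Divide (6) by $t^2t^{5(m-1)}$. The left side becomes $O(t^{-2m})$, and hence $\omega^4(\omega-a)\to0$. By continuity, $\omega\to a$ or $\omega\to0$.

If $\omega\to a$, then (6) gives $G=O(t^{1-m})$ and (5) gives $u=O(t^{-m})$. This is (I).

If $\omega\to0$, then $G\sim-at^{m+1}$. Taking indicators at $\zeta$ in (6) gives

$$
2h_{w^2-1}+x+y\le3\max(h_w,0).
$$

If $h_w>0$, then $h_{w^2-1}=2h_w$ and this inequality fails. So $h_{w^2-1}\le-(x+y)/2<0$, which gives (II). ∎

**Suppose that $b=0$.** On the opposite ray, (13) gives

$$
h_{w-\delta}(-\zeta)\le\max(x,0),\qquad h_G(-\zeta)\le\max(-x,-2x).
$$

In case (II), the two indicators of $w-\delta$ add up to at most $(|x|-y)/2<0$. By (15), $w\equiv\delta$, which we have excluded. In case (I), the two indicators of $G$ add up to at most $\max(-y,-x-y)<0$. Hence $G\equiv0$.

**Suppose that $b\ne0$.** Applying $\pi$ if $m<-1$, we may assume $x>0$. Lemma 7 also applies to the transformed solution $(w,-u)$ along the ray $-\zeta$, with $(x,y)$ replaced by $(-x,y)$.

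Alternative (I) for the transformed solution gives $h_w(-\zeta)\le-y$. Since $h_w(\zeta)\le y-x$, property (15) forces $w\equiv0$. This contradicts Lemma 7 on the ray $\zeta$. Therefore alternative (II) holds, and

$$
u\to\pm1\quad\text{along the ray }-\zeta.\tag{16}
$$

Put $\theta=t^{(m-1)/2}$. We claim that $h_{u-c\theta}(\zeta)<0$ for some constant $c$. If (I) holds on the ray $\zeta$, take $c=0$.

If (II) holds there, then $u,u'=O(\theta)$ by (14), and (3) gives

$$
u^2+\delta a\theta^2=1+\frac{u'+\sigma u-A_0}{tw}+a\theta^2\Big(\delta-\frac1w\Big).
$$

The right side grows with exponential rate at most $\max(0,(y-3x)/2)$. This is less than $h_\theta(\zeta)=(y-x)/2$. So $u/\theta\to c$, where $c^2=-\delta a\ne0$. Division by $u+c\theta\sim2c\theta$ proves the claim.

Along the ray $-\zeta$ we have $\theta\to0$, so $u-c\theta\to\pm1$ by (16). This non-zero function violates (15).

We conclude that **for $m\notin[-1,1]$, necessarily $b=0$ and $G\equiv0$.**

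### 5.3 The case $-1\le m\le1$

If $b\ne0$, we use $\pi$ to arrange $m>0$. All estimates below are uniform in $\operatorname{Im}s$, so they pass to derivatives by Cauchy's inequalities. For $|t|\le1$, Lemma 6 gives

$$
\begin{cases}
w=O(t^{-1}),\quad G=O(t),&m>0,\\
w=O(t^{m-1}),\quad G=O(t^{m+1}),&m<0.
\end{cases}\tag{17}
$$

For $|t|\geq1$ the left side of (6) is bounded. Hence

$$
(w^2-1)^2\,(w-at^{m-1}-A_0/t)=O(t^{-2}).\tag{18}
$$

Put $w_\infty=a$ if $m=1$, and $w_\infty=0$ otherwise. Half-planes are connected, so as $|t|\to\infty$ the function $w$ tends uniformly to one of $1,-1,w_\infty$.

*The limit is not $\pm1$.* Then $G$ is bounded for large $|t|$, and by (13) and (17) it is bounded everywhere. By Liouville's theorem it is constant. If $m\ne-1$, (17) gives $G=0$.

If $m=-1$, then $w=A_0/t+(a+G)/t^2$. Unless $w\equiv0$, it has a pole of some order $n\geq1$ at $t=0$. The left side of (6) then has a pole of order at most $3n$. The right side has a pole of order $4n$ unless $G=0$. So $G\equiv0$ or $w\equiv0$.

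In the remaining cases we may assume, by $\pi^2$, that $w\to1$. Put $\eta=w-1\not\equiv0$. By (7), equation (6) reads

$$
(\eta^2G-\beta_2^2)(2+\eta)^2=\eta(2+\eta)(\eta''-B')-(1+\eta)\eta'^2-\beta_0^2\eta^2.\tag{19}
$$

*The limit is $1$ and $w_\infty\ne1$.* By (18), $\eta=O(t^{-1})$ at infinity. If $m>0$, then $t\eta$ is bounded everywhere by (17), so $\eta=c/t$ with $c\neq0$.

We show that $m<0$ is impossible. Here $b=0$ and $G=t^2(1+O(t^{-1}))$ at infinity. Equation (19) gives $\eta^2G=\alpha_2^2+O(t^{-2})$. Whether or not $\alpha_2=0$, it follows that $\eta=c/t+O(t^{-2})$ with $c^2=\alpha_2^2$. By (17), $t^2\eta-ct$ is bounded everywhere, so $\eta=c/t+c_1/t^2$.

By (6), $G$ is now rational in $t$. Hence $m=-1$ and

$$
G=t^2+(c-A_0)t+c_1-a.
$$

Let $n\in\{1,2\}$ be the order of the pole of $w$ at $t=0$. The leading terms of $w^2w''-ww'^2$ cancel there, so (6) gives $G=o(t^n)$. For $n=2$ this fails because $G$ contains $t^2$. For $n=1$ it fails because $c_1=0$ and $G(0)=-a\ne0$.

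*The limit is $1$ and $w_\infty=1$.* Here $m=a=1$. By (18), $\eta^2(\eta-A_0/t)=O(t^{-2})$, so $\eta=O(t^{-2/3})$ at infinity. Then (19) gives

$$
\eta^2G-\alpha_2(\alpha_2-b/t)=O(t^{-4/3}).
$$

By (17), the same expression is $O(t^{-1})$ for $|t|\le1$. After multiplication by $t$ it is a bounded entire function that tends to zero as $|t|\to\infty$. Hence

$$
\eta^2G=\alpha_2(\alpha_2-b/t).\tag{20}
$$

If $\alpha_2=0$, then $G\equiv0$. Otherwise the right side of (20) has at most simple zeros, so $\eta$ has no zeros. Being of exponential type, it equals $ct^{-k}$ for constants $c\neq0$ and $k$. Now (20) reads

$$
c^3t^{2-3k}-A_0c^2t^{1-2k}=\alpha_2^2-\alpha_2b/t.
$$

The value $k=1$ is impossible because $\alpha_2\ne0$. So the two exponents on the left are distinct, and $2-3k\neq-1$. This forces

$$
k=\tfrac23,\qquad c^3=\alpha_2^2,\qquad A_0=b=0.
$$

With these values, (19) reduces to $0=(\tfrac49-\alpha_0^2)\eta^2$. This is exactly family 7.

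Apart from family 7, Sections 5.2 and 5.3 leave three possibilities:

- **(A)** $G\equiv0$, that is, $w=A_0/t+at^{m-1}$.
- **(B)** $b=0$, $m=-1$ and $w\equiv0$.
- **(C)** $0<m\le1$ and $w=1+c/t$ with $c\ne0$.

### 5.4 One non-zero deformation parameter

Let $b=0$. The conditions found below are necessary and sufficient for (6).

In case (A), a constant $w$ requires $m=1$ and $A_0=0$. Equations (6) and (7) then give family 2.

For non-constant $w$, put

$$
E=\frac{w'^2-2\alpha_2^2(w+1)+2\alpha_0^2(w-1)}{w^2-1}.
$$

The derivative $E'$ equals $2w'/(w^2-1)^2$ times the left side of (6). So (6) holds exactly when $E$ is constant. In that case differentiation gives

$$
w''=Ew+\alpha_2^2-\alpha_0^2.
$$

If $A_0\ne0$, this forces $E=1$ and $m\in\{1,2\}$. There are thus three cases:

$$
w'^2=\begin{cases}
(m-1)^2w^2,&A_0=0,\ m\ne1,\\
(w-a)^2,&A_0\ne0,\ m=1,\\
w^2-4aA_0,&A_0\ne0,\ m=2.
\end{cases}
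$$

In each case, $E$ is constant exactly when the quadratic on the right takes the value $4\alpha_2^2$ at $w=1$ and $4\alpha_0^2$ at $w=-1$. This gives families 1, 3 and 4.

In case (B), equation (6) reads $\alpha_2^2-\alpha_0^2=-A_0t-a$. This is family 5.

In case (C), equation (19) becomes

$$
(\eta^2G-\alpha_2^2)(2+\eta)^2=(1-\alpha_0^2)\eta^2.
$$

Evaluating at $t=-c/2$ gives $\alpha_0^2=1$. What remains is

$$
t^2+(c-A_0)t-at^{m+1}=\alpha_2^2t^2/c^2.
$$

Hence $m=1$, $c=A_0$ and $\alpha_2^2=(1-a)A_0^2$. This is family 6.

### 5.5 Two non-zero deformation parameters

Let $b\ne0$. Then $0<m\le1$, and $u$ is entire of exponential type.

In case (A), equation (3) becomes $u'=u(Au-\sigma)$. If $u\not\equiv0$, it has no zeros, by uniqueness, so $u=ct^k$. Then $cAt^k=k+\sigma$, which gives $k=-m$, $A_0=0$ and $ca=\sigma-m$. Equation (4) becomes $-ct^{1-m}=B_0+bt^{-m}$, which is impossible since $b\neq0$.

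So $u\equiv0$, and (4) reads

$$
-\sigma A_0t^{-1}+(m-\sigma)at^{m-1}=B_0+bt^{-m}.
$$

The exponent $-m$ must equal $-1$ or $m-1$. Comparing coefficients gives family 8 for $m=1$ and family 10 for $m=\tfrac12$.

In case (C), formula (5) gives

$$
u=\frac{B_0-\rho+\sigma c/t+bt^{-m}}{c(2+c/t)}.
$$

Since $u$ is entire, the numerator vanishes at every $s$ with $e^s=-c/2$. Hence $e^{2\pi im}=1$, so $m=1$.

The numerator and denominator are now linear in $1/t$ with a common zero. So $u$ is a constant $\kappa$, with $B_0-\rho=2c\kappa$ and $\sigma c+b=c^2\kappa$. Equation (3) becomes

$$
(\kappa^2-1)(t+c)-\sigma\kappa+A_0+at=0.
$$

This gives family 9 and completes the proof of Theorem 1. ∎

## 6 Discussion

Theorem 1 answers the question raised at the end of [6]. Under (2), the non-Riccati rational solutions are, up to $\pi$, family 1 with integer $m$ and families 2–6, 8 and 9. For $\epsilon_0\ne0$ and $\epsilon_1=0$, every rational solution has

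$$
p=p_{-J}z^{-J}+p_0+p_1z,
$$

as was assumed there. When both deformation parameters are non-zero, meromorphic or classical solutions occur only for $J=\pm1$ and $J=\pm\frac12$.

Allowing fractional powers adds solutions even at $J=-1$, the case studied most closely in [5, 6]. For $\epsilon_1=0$, $4\epsilon_0=r_1^2$, $\alpha_1=\alpha_3$ and $\alpha_0=\frac23$, family 7 reads

$$
q=\frac{r_1}2\big(1-\gamma t^{-1/3}\big),\qquad p=\frac{\gamma^2}{r_1}\,t^{1/3},\qquad\gamma^3=\alpha_2.
$$

It resembles the cube-root solution of the degenerate third Painlevé equation [17].

Every solution outside the Riccati family and the two tables is irreducible in the sense of Nishioka and Umemura. By Proposition 4, its components $q$ and $p$ are also algebraically independent over $\mathbb C(z,z^J)$.

These solutions are not meromorphic in $\log z$ either. The Painlevé test reported in [5] for the second-order equation for $q$ is only a necessary condition for that. For $\epsilon_1=0$, the obstruction of Lemma 2 occurs where $q$ stays finite, at $q=0$ or $q=r_1$.

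One question inside the Riccati family is not settled here. Proposition 5 decides the existence of rational solutions for any given parameters. For large odd $|J|$, however, the linear system (12) is overdetermined, and we have not found the full set of $J$ for which some choice of parameters satisfies it.

## Appendix A. Verification of identities (6), (8) and (9)

Put $U=tu$ and $D=B-\rho w$. Since $\sigma+\rho=1$, equations (3) and (4) become

$$
U'=wU^2+\rho U-G,\qquad(w^2-1)U=D-w'.
$$

Differentiating the second equation and using the first gives

$$
w''-B'=-wU(D+w')-\rho D+(w^2-1)G.
$$

Multiply by $w^2-1$, and use $wD^2+\rho D(w^2-1)=D(Bw-\rho)$. The result is (6). The steps are reversible when $w\not\equiv\pm1$.

Next put $V=t(u-1)w$, so that $Y=V+A-\sigma$. Equations (3) and (4) give

$$
\begin{aligned}
twu'&=tw\big(V(u+1)+A-\sigma\big)-\sigma V,\\
t(u-1)w'&=-twVu+t(u-1)(tu+B)-\rho V.
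\end{aligned}
$$

Since $V'=V+twu'+t(u-1)w'$, we obtain $V'=twY+t(u-1)(tu+B)$, which is (8). Finally,

$$
Z'=wY'+w'Y=wA'-(V+\rho)Z+(V+Y)(tu+B),
$$

and substituting $V=Y-A+\sigma$ gives (9).

## References

[1] A. V. Kitaev, C. K. Law and J. B. McLeod, Rational solutions of the fifth Painlevé equation, *Differential Integral Equations* 7 (1994) 967–1000.

[2] H. Watanabe, Solutions of the fifth Painlevé equation I, *Hokkaido Math. J.* 24 (1995) 231–267.

[3] K. Nishioka, A note on the transcendency of Painlevé's first transcendent, *Nagoya Math. J.* 109 (1988) 63–67.

[4] H. Umemura, Second proof of the irreducibility of the first differential equation of Painlevé, *Nagoya Math. J.* 117 (1990) 125–171.

[5] H. Aratyn, J. F. Gomes, D. V. Ruy and A. H. Zimerman, A symmetric system of mixed Painlevé III–V equations and its integrable origin, *J. Phys. A* 49 (2016) 045201.

[6] V. C. C. Alves, H. Aratyn, J. F. Gomes and A. H. Zimerman, Solutions of mixed Painlevé P$_{III-V}$ model, *J. Phys. A* 52 (2019) 065203, arXiv:1811.00495.

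[7] V. C. C. Alves, H. Aratyn, J. F. Gomes and A. H. Zimerman, On special limits of the mixed Painlevé P$_{III-V}$ model, arXiv:1904.11791.

[8] R. Halburd and J. Wang, All admissible meromorphic solutions of Hayman's equation, arXiv:1411.1796.

[9] P. B. Acosta-Humánez, M. van der Put and J. Top, Variations for some Painlevé equations, arXiv:1705.07625.

[10] L. Zalcman, A heuristic principle in complex function theory, *Amer. Math. Monthly* 82 (1975) 813–817.

[11] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

[12] K. Okamoto, Sur les feuilletages associés aux équations du second ordre à points critiques fixes de P. Painlevé, *Japan. J. Math.* 5 (1979) 1–79.

[13] J. J. Kovacic, An algorithm for solving second order linear homogeneous differential equations, *J. Symbolic Comput.* 2 (1986) 3–43.

[14] P. B. Acosta-Humánez, D. Blázquez-Sanz and H. Venegas-Gómez, Liouvillian solutions for second order linear differential equations with Laurent polynomial coefficient, arXiv:2012.11795.

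[15] A. Duval and M. Loday-Richaud, Kovacic's algorithm and its application to some families of special functions, *Appl. Algebra Engrg. Comm. Comput.* 3 (1992) 211–246.

[16] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[17] Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, Studies on the Painlevé equations V, *J. Math. Sci. Univ. Tokyo* 13 (2006) 145–204.
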